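\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}

\newcommand{\Gd}{\mathcal G(\mathbf d)}
\newcommand{\bfd}{\mathbf d}
\newcommand{\ex}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}

\title{Twins and the probability of symmetry in random graphs\\ with specified degree sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a uniformly random graph with positive degrees $d_1,\ldots,d_n$, maximum degree $\Delta$ and degree sum $M$. For all sequences with $\Delta^2=o(M)$ we determine, up to $o(1)$, the probability that this graph is asymmetric. The probability tends to $1$ if and only if, for $k=1,2,3$, the number of vertices of degree $k$ is $o(R^k)$, where $R=M/(\sum_i d_i^2)^{1/2}$. This disproves a conjecture of Brick, Gao and Southwell and gives the correct threshold in its place. We also find the threshold for a larger class of sequences, which includes power laws with any exponent greater than $2$.
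\end{abstract}

\section{Introduction}

A graph is \emph{symmetric} if it has an automorphism other than the identity, and \emph{asymmetric} otherwise. Erd\H{o}s and R\'enyi~\cite{ER} showed that almost all graphs are asymmetric. Sparse binomial random graphs are symmetric because they have isolated vertices. To understand the less obvious causes of symmetry, it is natural to prescribe the degrees.

Let $\bfd=(d_1,\ldots,d_n)$ be a graphical sequence with $\Delta=d_1\ge\cdots\ge d_n\ge1$, and let $\Gd$ be a uniformly random simple graph on $[n]$ with these degrees. Let $n_k$ be the number of vertices of degree $k$, and put
\[
M=\sum_i d_i,\qquad M_2=\sum_i d_i(d_i-1).
\]
An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$. By work of Bollob\'as~\cite{Bol82}, McKay and Wormald~\cite{MW}, and Kim, Sudakov and Vu~\cite{KSV}, a random $d$-regular graph is a.a.s.\ asymmetric for $3\le d\le n-4$. McKay and Wormald also gave sufficient conditions for irregular sequences. Brick, Gao and Southwell then located the transition for bounded degrees.

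\begin{thm}[\cite{BGS}]\label{thm:bgs}
Let $\Delta=O(1)$. Then $\Gd$ is a.a.s.\ asymmetric if and only if $n_1=o(\sqrt n)$ and $n_2=o(n)$. It is a.a.s.\ symmetric if $n_1/\sqrt n\to\infty$.
\end{thm}

For growing $\Delta$ their results leave a gap. Their sufficient condition for asymmetry requires, among other things, that $\Delta^2n/M=o(n^{1/6})$. In the other direction, assuming $\Delta^2=o(M)$, they showed that the probability of symmetry is bounded away from zero if $n_1=\Omega(M/\sqrt{M_2})$ or $n_2=\Omega(\sqrt{M^3/M_2})$. In the remark after their Theorem~4 they conjectured that these last two conditions locate the transition. That amounts to the following statement.

\begin{con}[\cite{BGS}]\label{con}
If $\Delta^2=o(M)$, $n_1=o(M/\sqrt{M_2})$ and $n_2=o(\sqrt{M^3/M_2})$, then $\Gd$ is a.a.s.\ asymmetric.
\end{con}

In this paper we close the gap, and the conjecture turns out to be false. The transition is governed by \emph{twins}, that is, pairs of vertices with the same neighbourhood. Put $p_i=d_i/M$ and $p_S=\prod_{i\in S}p_i$ for $S\subseteq[n]$, and define
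\[
q_k=(k!)^2\sum_{|S|=k}p_S^2,\qquad \lambda_k=n_k^2q_k,\qquad \Lambda=\sum_{k\ge1}\lambda_k .
\]
One should think of $q_k$ as the probability that two given vertices of degree $k$ are twins. Following Gao and Ohapkin~\cite{GO}, let
\[
J=d_1+d_2+\cdots+d_\Delta .
\]
Since $J\le\Delta^2$, our first theorem covers every sequence with $\Delta^2=o(M)$. It also allows degrees much larger than $\sqrt M$.

\begin{thm}\label{thm:threshold}
Fix $\eps>0$, and assume that $J=o(M)$ and $\Delta\le M^{1-\eps}$.
\begin{enumerate}
\item[(a)] If $\Lambda\to0$, then $\ex|\Aut(\Gd)|\to1$. In particular, $\Gd$ is a.a.s.\ asymmetric.
\item[(b)] If $\Lambda\to\infty$, then $\Gd$ is a.a.s.\ symmetric.
\item[(c)] For each $c>0$ there is $\delta=\delta(c,\eps)>0$ such that, if $\Lambda\ge c$, then $\pr(\Gd\text{ is symmetric})\ge\delta$ for all large $n$.
\end{enumerate}
\end{thm}

Throughout the range considered in~\cite{BGS} we can compute the probability itself. Let
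\[
\nu=\frac{M_2}{M},\qquad \rho=\frac{2n_2}{M},\qquad \kappa=\nu-\rho,\qquad R=\frac{M}{\sqrt{M+M_2}} .
\]
If $\rho=1$, put $\mu=\infty$. Otherwise put
\begin{equation}\label{eq:mu}
\mu=\frac{n_1^2(1+\nu)}{2M(1-\rho^2)}+\sum_{t\ge3}\frac{\rho^t}{2t}
+\frac{\kappa\rho^2}{2(1-\rho)}+\frac{\kappa^2\rho^2}{4(1-\rho^2)}+\frac{3n_3^2\nu^3}{M^3}.
\end{equation}

\begin{thm}\label{thm:window}
Assume that $\Delta^2=o(M)$. Then
\[
\pr(\Gd\text{ is asymmetric})=e^{-\mu}+o(1).
\]
Moreover, $\Gd$ is a.a.s.\ asymmetric if and only if
\[
n_1=o(R),\qquad n_2=o(R^2)\qquad\text{and}\qquad n_3=o(R^3).
\]
\end{thm}

We deduce Theorem~\ref{thm:threshold} from the next two results, which do not need the bound $\Delta\le M^{1-\eps}$.

\begin{thm}\label{thm:sub}
Assume that $J=o(M)$, and that $\sum_kz^k\lambda_k=o(1)$ for every fixed $z\ge1$. Then $\ex|\Aut(\Gd)|=1+o(1)$.
\end{thm}

\begin{thm}\label{thm:super}
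Assume that $J=o(M)$, and fix $k\ge1$.
\begin{enumerate}
\item[(a)] If $\lambda_k\to\infty$, then $\Gd$ is a.a.s.\ symmetric.
\item[(b)] For each $c>0$ there is $\delta=\delta(c,k)>0$ such that, if $\lambda_k\ge c$, then $\pr(\Gd\text{ is symmetric})\ge\delta$ for all large $n$.
\end{enumerate}
\end{thm}

\noindent\emph{Remark.} (a) Suppose that $\Delta^2=o(M)$. By Theorem~\ref{thm:window}, minimum degree at least $4$ implies that $\Gd$ is a.a.s.\ asymmetric. Minimum degree $3$ is enough if $\Delta=o(M^{1/3})$, but not in general. For bounded degrees, Theorem~\ref{thm:window} sharpens Theorem~\ref{thm:bgs} by giving the probability in the whole critical window.

(b) In Theorems~\ref{thm:threshold} and~\ref{thm:window} one cannot replace $o(M)$ by $O(M)$. Indeed, the complete graph has $J=\Delta^2<M$ and $\Lambda\to0$. In particular, our results do not contain the case of linear degree in~\cite{KSV}. When $\Delta^2\ne o(M)$, Theorem~\ref{thm:threshold} gives the threshold but not the probability inside the window.
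\medskip

The following examples are verified in the Appendix. The first shows that Conjecture~\ref{con} fails for two different reasons, and that it fails however slowly $\Delta$ grows.

\begin{example}\label{ex:counter}
Let $M$ be even. Each of the following sequences satisfies the hypotheses of Conjecture~\ref{con}, and yet $\Gd$ is a.a.s.\ symmetric.
\begin{enumerate}
\item[(a)] $\Delta\to\infty$, $\Delta\le\sqrt n$, $n_\Delta\sim n\Delta^{-1/4}$, and all other degrees equal $2$.
\item[(b)] $\Delta\sim n^{2/5}$, $n_\Delta\sim n^{3/5}$, and all other degrees equal $3$.
\end{enumerate}
\end{example}

\begin{example}\label{ex:power}
Fix $\gamma>2$ and an integer $k_0\ge3$. Let $d_i=\lfloor k_0(n/i)^{1/(\gamma-1)}\rfloor$, with $d_1$ increased by one if this is needed to make $M$ even. This is a power law with exponent $\gamma$ and minimum degree $k_0$. Put
\[
\gamma_0=2+\frac1{k_0-1}.
\]
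Then $\Gd$ is a.a.s.\ asymmetric if and only if $\gamma>\gamma_0$, and it is a.a.s.\ symmetric if $\gamma<\gamma_0$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Fix $z\ge1$ and an integer $k_1\ge6/\eps$. By Lemma~\ref{lem:q}(a) below, $z^k\lambda_k$ is at most $M^2(zM^{-\eps/2})^k$ for $k\le M^{\eps/2}$, and at most $M^2(zJ/M)^k$ for larger $k$. Hence
\begin{equation}\label{eq:tail}
\sum_{k>k_1}z^k\lambda_k=o(1).
\end{equation}
Part (a) now follows from Theorem~\ref{thm:sub}. In parts (b) and (c), for large $n$ some $k\le k_1$ satisfies $\lambda_k\ge\Lambda/(2k_1)$. Split into subsequences according to this $k$ and apply Theorem~\ref{thm:super}.
\end{proof}

A graph $G$ with degree sequence $\bfd$ has $\prod_kn_k!/|\Aut(G)|$ isomorphic copies with the same degree sequence. Parts (a) and (c) of Theorem~\ref{thm:threshold} therefore give the following analogue of Wright's theorem~\cite{Wright} on unlabelled graphs with a given number of edges.

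\begin{cor}
Assume that $J=o(M)$ and $\Delta\le M^{1-\eps}$ for a fixed $\eps>0$. Let $g(\bfd)$ be the number of labelled graphs with degree sequence $\bfd$. The number of unlabelled graphs with these degrees is $(1+o(1))\,g(\bfd)/\prod_kn_k!$ if and only if $\Lambda\to0$.
\end{cor}

\noindent\textbf{Other related work.}
The corresponding questions for connectivity are well understood. Federico and van der Hofstad~\cite{FH} treated the critical window in the configuration model by counting path and cycle components. Gao and Ohapkin~\cite{GO} showed that, when $J=o(M)$, the graph $\Gd$ is a.a.s.\ connected if and only if $n_1=o(\sqrt M)$ and $n_2=o(M)$. See~\cite{ARY} for more recent work.

Linial and Mosheiff~\cite{LM} and Verbitsky and Zhukovskii~\cite{VZ} studied automorphisms of the $2$-core of a sparse binomial random graph. Reflections of pendant cycles and exchanges of parallel paths of equal length appear in~\cite{VZ}. They are also the source of the third and fourth terms of~\eqref{eq:mu}. For random regular graphs in which the degree and its complement both grow, Isaev et al.~\cite{IMMPTZ} recently obtained asymmetry from an analysis of colour refinement.

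\section{Preliminaries and notation}\label{sec:prelim}

From now on we assume that $\eta:=J/M=o(1)$ and that $n$ is large. Any set of at most $\Delta$ vertices has total degree at most $J$. Let $V_k=\{v:d_v=k\}$ and $V_{\ge3}=\bigcup_{k\ge3}V_k$. We write $(x)_k$ for the falling factorial, and use the convention $0^0=1$. The \emph{support} $\supp\sigma$ of a permutation $\sigma$ is the set of points that it moves. All permutations of $[n]$ that we consider preserve each set $V_k$.

We identify a graph $H$ on $[n]$ with its edge set, so $|H|$ is its number of edges. The degree of $v$ in $H$ is denoted by $h_v$. Define
\[
w(H)=M^{-|H|}\prod_v(d_v)_{h_v}.
\]

Here is an outline of the proofs. Theorem~\ref{thm:super} is a second moment calculation for twins. For Theorem~\ref{thm:sub} we start, as in~\cite{MW,Wormald,BGS}, from a sum over pairs $(\sigma,H)$, where $H$ is the set of edges meeting $\supp\sigma$. The argument in~\cite{BGS} bounds the probability of every edge by $O(\Delta^2/M)$. We keep the true weight $w(H)$, and bound the sum by a product over the cycles of $\sigma$. Vertices of large degree are handled separately. For Theorem~\ref{thm:window} we use the same product to show that a symmetric graph a.a.s.\ contains one of three kinds of subgraph, and we then apply Poisson approximation.

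We first collect some facts about the numbers $q_k$. Put $\theta=1+\nu$. Then $1\le\theta\le\Delta$ and $\sum_ip_i^2=\theta/M=R^{-2}$.

\begin{lemma}\label{lem:q}
Let $1\le k\le\Delta$.
\begin{enumerate}
\item[(a)] The number $q_k$, and the number $k!\,p_S$ for each $k$-set $S$, are at most $\min\{\eta,k\Delta/M\}^k$.
\item[(b)] $q_{k-1}\le2Mq_k/k$.
\item[(c)] $q_k\le k!\,(\theta/M)^k$.
\end{enumerate}
If $\Delta^2=o(M)$, then $\sum_{k\ge4}z^k\lambda_k=o(1)$ for every fixed $z$, and
\begin{equation}\label{eq:Lambda3}
\Lambda=(1+o(1))\sum_{k=1}^3k!\,\frac{n_k^2}{R^{2k}}+o(1).
\end{equation}
\end{lemma}

\begin{proof}
The multinomial theorem gives $k!\,p_S\le(\sum_{i\in S}p_i)^k$ and $\sum_{|S|=k}k!\,p_S\le1$. These imply (a). For (b), use
\[
k\sum_{|S|=k}p_S^2=\sum_{|T|=k-1}p_T^2\sum_{i\notin T}p_i^2,
\]
where the inner sum is at least $(M-J)/M^2\ge1/(2M)$. Part (c) is the inequality $k!\sum_{|S|=k}p_S^2\le(\sum_ip_i^2)^k$.

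Now let $\Delta^2=o(M)$. Then $\max_ip_i^2=o(\sum_ip_i^2)$, so (c) is an asymptotic equality for fixed $k$. For $4\le k\le\Delta$ we have $n_k\le M/k$ and $k!\le k^4\Delta^{k-4}$. Thus (c) gives $\lambda_k\le k^2(\Delta^2/M)^{k-2}$, and both remaining assertions follow.
\end{proof}

We use the following estimate of Gao and Ohapkin. It is a consequence of their Theorem~1 with no forbidden edges.

\begin{lemma}[\cite{GO}]\label{lem:GO}
Assume that $J=o(M)$. If $|H|\le M/4$, $\pr(H\subseteq\Gd)>0$ and $uv\notin H$, then
\[
\pr(uv\in\Gd\mid H\subseteq\Gd)=(1+O(\eta))\frac{(d_u-h_u)(d_v-h_v)}{M-2|H|+(d_u-h_u)(d_v-h_v)},
\]
where the implied constant is absolute.
\end{lemma}

Adding the edges of $H$ one at a time, we obtain
\begin{equation}\label{eq:upper}
\pr(H\subseteq\Gd)\le\bigl(1+O(\eta+|H|/M)\bigr)^{|H|}w(H)\qquad\text{if }|H|\le M/4.
\end{equation}
If $|H|=O(1)$ and every edge of $H$ has an end $v$ with $d_v=O(1)$, then, since $\Delta=o(M)$, we have uniformly
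\begin{equation}\label{eq:small}
\pr(H\subseteq\Gd)=(1+o(1))\,w(H).
\end{equation}

An automorphism may move every vertex, so we also need a bound for graphs $H$ of arbitrary size. In the critical window we cannot afford to lose a constant factor for each vertex of degree $2$. This is the reason for the parameter $a$ in the next lemma.

\begin{lemma}\label{lem:allH}
Suppose that $\rho<1$, and put $B=e/(1-\rho)$. There is a nonnegative $\xi=o(1)$ such that, for every graph $H$ on $[n]$ and every integer $0\le a\le\min\{n_2,|H|\}$,
\[
\pr(H\subseteq\Gd)\le(1+\xi)^{|H|}B^{|H|-a}\,\frac{n_2^a}{(n_2)_a}\,w(H).
\]
\end{lemma}

\begin{proof}
Put $m=M/2$. In the configuration model~\cite{Bol80}, vertex $v$ owns $d_v$ points, and the $M$ points are paired uniformly at random. Conditional on being simple, the resulting multigraph is distributed as $\Gd$. We first show, by a switching of the kind used by McKay~\cite{McKay}, that
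\begin{equation}\label{eq:simple}
\pr(\text{simple})\ge e^{-o(M)}.
\end{equation}

The \emph{defect} of a pairing is $m$ minus the number of edges of its underlying simple graph. Let $N_t$ be the number of pairings with defect $t$. Such a pairing has at least $t$ pairs that are loops or belong to multiple edges. Choose one of them, say $\{x,y\}$, with owners $u$ and $v$. Then choose an ordered pair $(x',y')$ of the pairing, with owners $u'$ and $v'$, such that $u'$ is neither equal nor adjacent to $u$, and $v'$ is neither equal nor adjacent to $v$. There are at least $M-4J$ choices, and each has $u',v'\notin\{u,v\}$. Replace the two pairs by $\{x,x'\}$ and $\{y,y'\}$.

If $u'\ne v'$, the underlying simple graph gains two edges and loses at most one. If $u'=v'$, it gains at least one edge and loses none. So the defect decreases. The old pairing is determined by the new one and $(x,y)$. The owners of $x$ and $y$ are still equal or adjacent, so there are at most $2JM$ possibilities for $(x,y)$. Hence
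\[
t(M-4J)N_t\le2JM\sum_{i<t}N_i,\qquad\text{and so}\qquad N_t\le\frac{4J}t\sum_{i<t}N_i\quad(t\ge1).
\]
It follows that $\sum_tN_t\le N_0\prod_{t=1}^m(1+4J/t)=N_0\binom{m+4J}{4J}=N_0e^{o(M)}$. This proves~\eqref{eq:simple}.

Now let $s=|H|$. We may assume that $s\le m$. We claim that, for a suitable $\xi=o(1)$,
\begin{equation}\label{eq:falling}
\pr(H\subseteq\Gd)\le(1+\xi)^s\frac{m^s}{(m)_s}\,w(H).
\end{equation}
Choose $\delta=o(1)$ such that $\log(M/\pr(\text{simple}))=o(\delta M)$. For $s\le\delta M$, the claim follows from~\eqref{eq:upper}. For $s>\delta M$, the random multigraph contains $H$ with probability at most
\[
\frac{\prod_v(d_v)_{h_v}}{(M-1)(M-3)\cdots(M-2s+1)}\le M\,\frac{m^s}{(m)_s}\,w(H).
\]
Dividing by $\pr(\text{simple})$ gives~\eqref{eq:falling}.

Finally, $n_2\le m$, and $(x)_i\ge(x/e)^i$ for integers $0\le i\le x$. Therefore
\[
(m)_s=(m)_a(m-a)_{s-a}\ge m^a\frac{(n_2)_a}{n_2^a}\Bigl(\frac{m-n_2}e\Bigr)^{s-a}=m^s\frac{(n_2)_a}{n_2^a}B^{a-s}.
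\]
Substituting this in~\eqref{eq:falling} completes the proof.
\end{proof}

\section{Asymmetry: proof of Theorem~\ref{thm:sub}}\label{sec:sub}

Given a cut-off $K=K(n)$, call a vertex $v$ \emph{light} if $d_v\le K$, and \emph{heavy} otherwise. Let $\tau$ be a permutation that moves only heavy vertices. A \emph{$\tau$-pattern} is a pair $(\pi,H)$ such that
\begin{itemize}
\item $\pi$ is a permutation whose support $A$ consists of light vertices;
\item $H$ is a graph invariant under $\pi\tau$, every edge of $H$ meets $A$, and $h_v=d_v$ for all $v\in A$.
\end{itemize}
Put $a=|A\cap V_2|$, and note that $a\le|H|$. The \emph{weight} of the pattern is
\[
W(\pi,H)=\frac{n_2^a}{(n_2)_a}\,M^{-|H|}\prod_{v\in A}d_v!\prod_{v\notin A}d_v^{h_v}.
\]
A vertex $v\in A$ has \emph{type} $(k,j)$ if $d_v=k$ and exactly $j$ of its neighbours in $H$ lie in $A$. Types range over $1\le k\le\min\{K,\Delta\}$ and $0\le j\le k$. Define
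\[
u_{k,j}=n_k\,(k)_j\sqrt{q_{k-j}/M^j},\qquad g_j=M^{\max\{j-2,0\}/2}.
\]
Lemma~\ref{lem:q} and the bound $n_k\le M/k$ give
\begin{gather}
u_{k,0}^2=\lambda_k,\qquad u_{k,1}^2\le2k\lambda_k,\qquad u_{2,2}^2=\rho^2\le8\lambda_2,\label{eq:u1}\\
u_{k,j}^2\le k^{-2}(k)_j^2\,M^{2-j}\eta^{k-j}\qquad(j\ge2).\label{eq:u2}
\end{gather}

The next lemma is our main counting tool. Part (a) is used in this section, and part (b) in Section~\ref{sec:window}.

\begin{lemma}\label{lem:light}
Let $x_{k,j}\ge0$ be numbers, which may depend on $n$, and put $y_{k,j}=2^kx_{k,j}^2u_{k,j}^2$. For a pattern, let $x(\pi,H)=\prod_{v\in A}x_{\mathrm{type}(v)}$. The following hold uniformly in $\tau$.
\begin{enumerate}
\item[(a)] Suppose that $\sum_{k,j}y_{k,j}g_j=o(1)$. Then the sum of $x(\pi,H)W(\pi,H)$ over all $\tau$-patterns with $\pi\ne\id$ is $o(1)$.
\item[(b)] Suppose that $\sum_{(k,j)\ne(2,2)}y_{k,j}(1+g_j/j!)=o(1)$, and that $x_{2,2}\rho\le\rho_1$ for a constant $\rho_1<1$. Consider the $\tau$-patterns in which $\pi$ has prime order and some vertex of $A$ has a type other than $(2,2)$. Then the sum of $x(\pi,H)W(\pi,H)$ over these patterns is $o(1)$.
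\end{enumerate}
\end{lemma}

The heavy vertices are controlled by a simpler estimate. For a graph $F$, put $\hat w(F)=\prod_{uv\in F}(d_ud_v/M)$.

\begin{lemma}\label{lem:heavy}
Fix $Y\ge1$, let $K=\log^2M$, and let $n$ be large. Let $\tau$ move only heavy vertices, and put $U=\supp\tau$ and $D=\sum_{u\in U}d_u$. Then
\[
\sum_FY^{|F|}\hat w(F)\le e^{3D}.
\]
Here the sum is over all $\tau$-invariant graphs $F$ in which every edge meets $U$ and each $u\in U$ has degree at most $d_u$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Take $K=\log^2M$, and put $\psi=\max\{\eta,K^2/\sqrt M\}=o(1)$. For $3\le k\le K$ and $j\ge2$, inequality~\eqref{eq:u2} gives
\[
u_{k,j}^2g_j\le k^2\bigl(k^2/\sqrt M\bigr)^{j-2}\eta^{k-j}\le k^2\psi^{k-2}.
\]
All other types are covered by~\eqref{eq:u1}. By the hypothesis of the theorem, we conclude that
\begin{equation}\label{eq:usum}
\sum_{k,j}z^ku_{k,j}^2g_j=o(1)\qquad\text{for every fixed }z.
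\end{equation}
In particular, $\rho=o(1)$. So Lemma~\ref{lem:allH}, with $a=0$, gives $\pr(H\subseteq\Gd)\le3^{|H|}w(H)$ for all $H$.

If $\sigma\in\Aut(\Gd)$, then the edges meeting $\supp\sigma$ form a $\sigma$-invariant graph $H$ with $h_v=d_v$ for all $v\in\supp\sigma$. Thus
\[
\ex|\Aut(\Gd)|\le\sum_{(\sigma,H)}3^{|H|}w(H),
\]
where the sum is over all pairs that can arise in this way.

Write $\sigma=\pi\tau$, where $\pi$ moves only light vertices and $\tau$ moves only heavy ones. Let $A$ and $U$ be their supports, and let $s$ and $D$ be the total degrees of $A$ and $U$. Split $H$ into the set $H'$ of edges meeting $A$ and the remainder $F$. Then $(\pi,H')$ is a $\tau$-pattern, $F$ is as in Lemma~\ref{lem:heavy}, and
\[
w(H)\le W(\pi,H')\,\hat w(F).
\]
We have $|H|\le s+D$. Also $D\le2|F|+s$, because at most $s$ edges join $U$ to $A$. With $C=3e^4$, it follows that
\[
3^{|H|}\le3^{s+D}C^{2|F|+s-D}=e^{-4D}\,C^{2|F|}\,(3C)^s.
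\]
Consequently
\[
\ex|\Aut(\Gd)|\le\sum_\tau e^{-4D}\Bigl(\sum_FC^{2|F|}\hat w(F)\Bigr)\Bigl(\sum_{(\pi,H')}(3C)^sW(\pi,H')\Bigr).
\]

The first bracket is at most $e^{3D}$, by Lemma~\ref{lem:heavy}. In the second bracket, $\pi=\id$ contributes $1$. The other patterns contribute $o(1)$ uniformly in $\tau$, by~\eqref{eq:usum} and Lemma~\ref{lem:light}(a) with $x_{k,j}=(3C)^k$. Finally, at most $n^t$ permutations move exactly $t$ vertices, and $n\le M$. Hence
\[
\sum_\tau e^{-D}\le\sum_{t\ge0}(ne^{-K})^t=1+o(1),
\]
and the theorem follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:light}}

We begin by counting the graphs that can be induced on $A$. For an integer $\ell\ge0$, put $\phi(\ell)=\exp(3\sqrt\ell-\ell/2)$.

\begin{lemma}\label{lem:invariant}
Let $\pi$ be a permutation of a set $A$, with cycles $O_1,\ldots,O_c$ of lengths $r_1,\ldots,r_c$. Let $j_1,\ldots,j_c$ be nonnegative integers with sum $\ell$. The number of $\pi$-invariant graphs on $A$ in which the vertices of each $O_i$ have degree $j_i$ is at most
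\[
\phi(\ell)\prod_{i=1}^c(r_i\ell)^{j_i/2}.
\]
If all the $r_i$ are equal, this bound may be divided by $\prod_ij_i!$.
\end{lemma}

\begin{proof}
We may assume that $\ell\ge1$. Regard each edge as two opposite arcs. An invariant graph is then a union of orbits of arcs under $\pi$. An orbit with tails in $O_i$ contains an arc leaving each vertex of $O_i$, so the graph contains at most $j_i$ such orbits. Give $O_i$ a set of $j_i$ slots, and place these orbits in distinct slots. The resulting \emph{placement} determines the graph.

To count placements, match two slots if they hold distinct orbits that are reverses of each other. An unmatched slot of $O_i$ is either empty or holds an orbit equal to its own reverse. There is at most one such orbit, namely the one formed by the arcs $(v,\pi^{r_i/2}(v))$ with $v\in O_i$. So an unmatched slot has at most two possible states.

The number of orbits of arcs from $O_i$ to $O_{i'}$ is at most $\gcd(r_i,r_{i'})\le\sqrt{r_ir_{i'}}$. This bounds the number of ways to fill a matched pair of slots of $O_i$ and $O_{i'}$. Hence there are at most $T_\ell\prod_ir_i^{j_i/2}$ placements, where
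\[
T_\ell=\sum_t\binom{\ell}{2t}\frac{(2t)!}{2^tt!}\,2^{\ell-2t}=\ell!\,[X^\ell]\,e^{2X+X^2/2}.
\]
Evaluate the series at $X=\sqrt\ell$, and use $\ell!\le e\sqrt\ell\,(\ell/e)^\ell\le e^{\sqrt\ell}(\ell/e)^\ell$. This gives $T_\ell\le\phi(\ell)\ell^{\ell/2}$, which proves the first assertion.

If all the $r_i$ are equal, an orbit with tails in $O_i$ contains exactly one arc leaving each vertex of $O_i$. Every slot is then occupied, and each graph has $\prod_ij_i!$ placements.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:light}]
All vertices on a cycle of $\pi$ have the same type. For $r\ge2$, let $c_{r,k,j}$ be the number of cycles of length $r$ and type $(k,j)$. Fix these numbers, and put $\ell=\sum jc_{r,k,j}$. Note that $\ell\le M$. We build the pattern in three steps.

First choose $\pi$, together with the types of its cycles. With $a_k=\sum_{r,j}rc_{r,k,j}$, the number of choices is
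\[
\prod_k(n_k)_{a_k}\Big/\prod_{r,k,j}r^{c_{r,k,j}}c_{r,k,j}!.
\]
After multiplication by the factor $n_2^{a_2}/(n_2)_{a_2}$ in $W$, this is at most $\prod_{r,k,j}(n_k^r/r)^{c_{r,k,j}}/c_{r,k,j}!$.

Next choose the edges leaving $A$. Consider a cycle of length $r$ and type $(k,j)$, and a vertex $v$ on it. If $S$ is the set of neighbours of $v$ outside $A$, then $\tau^i(S)$ is the corresponding set for $\pi^i(v)$. So $S$ determines all edges from this cycle to the complement of $A$. Since $\tau$ preserves degrees, these edges contribute a factor $p_S^r$ to $W$. As $r\ge2$,
\[
\sum_{|S|=k-j}p_S^r\le\Bigl(\sum_{|S|=k-j}p_S^2\Bigr)^{r/2}=\Bigl(\frac{\sqrt{q_{k-j}}}{(k-j)!}\Bigr)^r.
\]
The cycle also contributes $(k!)^r$ to $W$. Sharing the factor $1/M$ of each edge inside $A$ equally between its ends, we assign a further factor $M^{-rj/2}$ to the cycle.

Finally, choose the edges inside $A$, using Lemma~\ref{lem:invariant}. Altogether, the sum of $x(\pi,H)W(\pi,H)$ over the patterns with the given numbers $c_{r,k,j}$ is at most
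\begin{equation}\label{eq:product}
\phi(\ell)\prod_{r,k,j}\frac{f_{r,k,j}(\ell)^{c_{r,k,j}}}{c_{r,k,j}!},
\qquad\text{where}\quad f_{r,k,j}(\ell)=\frac{(x_{k,j}u_{k,j})^r(r\ell)^{j/2}}r.
\end{equation}
This bound does not depend on $\tau$. If only one cycle length occurs, we may replace $f_{r,k,j}$ by $f_{r,k,j}/j!$.

We have $r^{j/2}\le2^{rk/2}$, and $\ell^{j/2}\le(1+\ell)g_j$ for $0\le\ell\le M$. Hence, whenever $y_{k,j}\le1/4$,
\begin{equation}\label{eq:fsum}
\sum_{r\ge2}f_{r,k,j}(\ell)\le(1+\ell)g_j\sum_{r\ge2}y_{k,j}^{r/2}\le2(1+\ell)g_jy_{k,j}.
\end{equation}

(a) By~\eqref{eq:fsum}, there is $\zeta=o(1)$ such that $\sum_{r,k,j}f_{r,k,j}(\ell)\le\zeta(1+\ell)$ for all $\ell\le M$. For each $\ell$, sum~\eqref{eq:product} over all nonzero arrays $(c_{r,k,j})$, ignoring the constraint $\sum jc_{r,k,j}=\ell$. The total is at most
\[
\sum_{\ell\ge0}\phi(\ell)\bigl(e^{\zeta(1+\ell)}-1\bigr),
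\]
which is $o(1)$ by dominated convergence.

(b) Put $\Phi_r(\ell)=\sum_{(k,j)\ne(2,2)}f_{r,k,j}(\ell)/j!$. By~\eqref{eq:fsum}, there is $\zeta=o(1)$ such that $\sum_r\Phi_r(\ell)\le\zeta(1+\ell)$ for all $\ell\le M$. Also $f_{r,2,2}(\ell)/2!=(x_{2,2}\rho)^r\ell/2\le\rho_1\ell/2$. If $\pi$ has prime order $r$, then all its cycles on $A$ have length $r$. So the total is at most
\[
\sum_{\ell\le M}\phi(\ell)e^{\rho_1\ell/2}\sum_{r\ge2}\bigl(e^{\Phi_r(\ell)}-1\bigr)
\le\sum_{\ell\ge0}e^{3\sqrt\ell-(1-\rho_1)\ell/2}\bigl(e^{\zeta(1+\ell)}-1\bigr).
\]
Since $\rho_1<1$, this is again $o(1)$ by dominated convergence.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:heavy}}

Let $F_1$ consist of the lexicographically first edge of each $\tau$-orbit in $F$, and let $F_2=F\setminus F_1$. Then $F_1$ determines $F$. An edge of $F$ that is fixed by $\tau$ is a $2$-cycle of $\tau$, so there are at most $|U|$ such edges. Hence $|F|\le2|F_2|+|U|$.

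Assign each edge of $F_2$ to one of its ends in $U$. Suppose that $u$ receives the edges $uv$ with $v\in S$, and let $t=|S|\le d_u$. By Lemma~\ref{lem:q}(a), these edges contribute
\[
d_u^tp_S\le\frac{d_u^t}{t!}\,\eta^t\le e^{d_u}\eta^t
\]
to $\hat w(F_2)$. Thus $\hat w(F_2)\le e^D\eta^{|F_2|}$. For large $n$ we have $Y^2\eta\le1$, and $Y^{|U|}\le e^D$ because $D\ge K|U|$. It follows that $Y^{|F|}\hat w(F)\le e^{2D}\hat w(F_1)$. Summing over all sets $F_1$ of edges that meet $U$ gives
\[
\sum_{F_1}\hat w(F_1)\le\exp\Bigl(\sum_{u\in U}\sum_{v\in[n]}\frac{d_ud_v}M\Bigr)=e^D,
\]
and the lemma follows.\qed

\section{Symmetry: proof of Theorem~\ref{thm:super}}\label{sec:super}

We extend the second moment argument of~\cite{BGS} from twins of degree $1$ to twins of degree $k$. Implied constants in this section depend only on $k$. In both parts of the theorem $\lambda_k$ is bounded away from zero. Hence $k\le\Delta$, and $n_k\to\infty$ because $q_k\le\eta^k$. If $n_1>M/2$, then some edge joins two vertices of degree $1$, and the graph is symmetric. So assume that $n_1\le M/2$.

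For a $2$-set $P\subseteq V_k$ and a $k$-set $S$ disjoint from $P$, let $H(P,S)$ be the complete bipartite graph between $P$ and $S$. Let $Y$ be the number of pairs $(P,S)$ with $H(P,S)\subseteq\Gd$. If $Y>0$, then $\Gd$ has twins, and so is symmetric. We have
\[
w(H(P,S))=(k!)^2\prod_{i\in S}\frac{d_i(d_i-1)}{M^2}.
\]
This is at most $(k!)^2p_S^2$. It is at least $2^{-k}(k!)^2p_S^2$ if $S\cap V_1=\emptyset$.

Fix $P$ and put $Z=V_1\cup P$. Let $b_i$ be the sum of $p_S^2$ over all $i$-sets $S$ disjoint from $Z$. For every set $T$ with $|T|<k$,
\[
\sum_{v\notin Z\cup T}p_v^2\ge\frac{M-n_1-2k-J}{M^2}\ge\frac1{3M}.
\]
Hence $ib_i\ge b_{i-1}/(3M)$ for $1\le i\le k$. Also $\sum_{v\in Z}p_v^2\le(n_1+2k^2)/M^2\le1/M$. Splitting $q_k$ according to $i=|S\cap Z|$, we obtain
\[
\frac{q_k}{(k!)^2}\le\sum_{i=0}^kM^{-i}b_{k-i}\le b_k\sum_{i=0}^k(3k)^i.
\]
It follows from~\eqref{eq:small} that $\ex Y=\Theta(\lambda_k)$.

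For the second moment, consider $H=H(P,S)$ and $H'=H(P',S')$ with $w(H\cup H')>0$. In $H\cup H'$, the vertices of $P$ have neighbourhood exactly $S$, and those of $P'$ have neighbourhood exactly $S'$. We apply~\eqref{eq:small} in three cases.

\emph{Case 1: $H$ and $H'$ have no common edge.} Then $w(H\cup H')\le w(H)w(H')$. These pairs contribute at most $(1+o(1))(\ex Y)^2$.

\emph{Case 2: $P\cap P'\ne\emptyset$.} Then $S=S'$. The pairs with $P=P'$ contribute $\ex Y$. The others contribute $O(n_k^3\sum_Sp_S^3)=O(\lambda_k^{3/2})$.

\emph{Case 3: $P\cap P'=\emptyset$ and there is a common edge.} This edge joins $P$ to $P'$, which forces $P'\subseteq S$ and $P\subseteq S'$. With $T=S\setminus P'$ and $T'=S'\setminus P$, we have $w(H\cup H')\le(k!)^4M^{-4}p_T^2p_{T'}^2$. Since $n_k\le M$ and $\sum_{|T|=k-2}p_T^2\le1$, these pairs contribute $O(1)$.

Therefore
\[
\pr(Y>0)\ge\frac{(\ex Y)^2}{\ex Y^2}\ge\frac1{1+o(1)+O\bigl(\lambda_k^{-1/2}+\lambda_k^{-1}+\lambda_k^{-2}\bigr)}.
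\]
Both parts of the theorem follow.\qed

\section{The critical window: proof of Theorem~\ref{thm:window}}\label{sec:window}

Throughout this section $\Delta^2=o(M)$. The second assertion of Theorem~\ref{thm:window} follows from Theorem~\ref{thm:threshold} and~\eqref{eq:Lambda3}, so it remains to prove the formula for the probability. Put $\alpha=n_1/\sqrt M$ and $\beta=6n_3/M^{3/2}$, and note that $\beta\le2/\sqrt M$. In this notation, \eqref{eq:Lambda3} reads
\begin{equation}\label{eq:abc}
\Lambda=(1+o(1))\bigl(\alpha^2\theta+\rho^2\theta^2/2+\beta^2\theta^3/6\bigr)+o(1).
\end{equation}

An \emph{obstruction} is a subgraph $H$ of $K_n$, with $h_v\le d_v$ for all $v$, of one of the following kinds.
\begin{enumerate}
\item[(P)] A path with both ends in $V_1$ and all internal vertices in $V_2$, except that the middle vertex, if there is one, may lie in $V_{\ge3}$.
\item[(C)] A cycle with all vertices in $V_2$, except that one vertex, or two antipodal vertices, may lie in $V_{\ge3}$.
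\item[(T)] A copy of $K_{2,3}$ whose smaller side lies in $V_3$.
\end{enumerate}
A graph with degree sequence $\bfd$ that contains an obstruction is symmetric: reflect the path or the cycle, or exchange the two twins. The following table lists the obstructions. We shall see that the last column approximates their expected numbers.
\[
\begin{array}{l|c|c|c}
\text{obstruction}&\text{edges}&\text{range}&\text{term}\\ \hline
\text{path of odd length}&2t+1&t\ge0&\alpha^2\rho^{2t}/2\\
\text{path of even length}&2t+2&t\ge0&\alpha^2\nu\rho^{2t}/2\\
\text{cycle inside }V_2&t&t\ge3&\rho^t/(2t)\\
\text{cycle with one vertex in }V_{\ge3}&t+1&t\ge2&\kappa\rho^t/2\\
\text{cycle with two vertices in }V_{\ge3}&2t+2&t\ge1&\kappa^2\rho^{2t}/4\\
K_{2,3}&6&&\beta^2\nu^3/12
\end{array}
\]
The sum of all the terms is $\mu$. Let $\mu_L$ be the sum of the terms with at most $L$ edges, and let $X_L$ be the number of obstructions in $\Gd$ with at most $L$ edges.

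\begin{lemma}\label{lem:poisson}
If $\Lambda=O(1)$ and $L$ is fixed, then $\pr(X_L=0)=e^{-\mu_L}+o(1)$.
\end{lemma}

\begin{proof}
A \emph{shape} is a fixed graph $F$ whose vertices are marked \emph{tight} or \emph{free}, subject to three rules: tight vertices have degree $1$, $2$ or $3$; free vertices have degree at least $2$; and no two free vertices are adjacent. An \emph{embedding} is an injection $V(F)\to[n]$ that sends each tight vertex of degree $h$ into $V_h$, and each free vertex into $V_{\ge3}$. Its weight is the value of $w$ on its image. This weight is a product, in which a vertex of degree $h$ sent to $v$ contributes $(d_v)_hM^{-h/2}$.

If we drop injectivity, the sum of these products factorises over the vertices of $F$. Call the result $\Pi(F)$. A tight vertex of degree $1$, $2$ or $3$ gives the factor $\alpha$, $\rho$ or $\beta$, respectively. A free vertex of degree $h$ gives
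\[
\sum_{v\in V_{\ge3}}(d_v)_hM^{-h/2}\le\theta\,(\Delta/\sqrt M)^{h-2},
\]
and the sum on the left equals $\kappa$ when $h=2$.

Rescale the factor of each vertex of degree $h$ by $\theta^{h/2}$ if it is tight, and by $\theta^{-h/2}$ if it is free. This multiplies the product by $\theta^b\ge1$, where $b$ is the number of edges with two tight ends. By~\eqref{eq:abc}, every rescaled factor is $O(1)$. Moreover, each summand of a rescaled factor is $o(1)$, uniformly: it is $h!\,(\theta/M)^{h/2}$ for a tight vertex, and at most $(\Delta/\sqrt M)^h$ for a free one. So the maps that are not injective contribute $o(1)$. This proves the first of the following two statements.
\begin{enumerate}
\item[(i)] The total weight of the embeddings of $F$ is $\Pi(F)+o(1)$, and $\Pi(F)=O(1)$.
\item[(ii)] If some vertex of degree at least $3$ in $F$ has a tight neighbour, then $\Pi(F)=o(1)$.
\end{enumerate}
To prove (ii), suppose first that the vertex is free. Then its rescaled factor is $o(1)$. If it is tight, then $b\ge1$, so $\Pi(F)=O(\theta^{-1})$. In this case we also have $\Pi(F)=O(\beta\theta^{3/2})=O(\theta^{3/2}M^{-1/2})$. The smaller of these two bounds is $O(M^{-1/5})$.

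Now fix $s\ge1$. By~\eqref{eq:small},
\[
\ex(X_L)_s=(1+o(1))\sum w(H_1\cup\cdots\cup H_s),
\]
where the sum is over ordered tuples of distinct obstructions with at most $L$ edges each. Consider a tuple with a nonzero term. Mark a vertex of the union as tight if it lies in $V_1\cup V_2$ or has degree $3$ in some $H_i$, and as free otherwise. This makes the union an embedded shape. There are $O(1)$ possible shapes, and each embedded shape comes from $O(1)$ tuples.

Suppose that the $H_i$ are not pairwise vertex-disjoint. They are connected and distinct, so some vertex $v$ of some $H_i$ has larger degree in the union than in $H_i$. Then $v\in V_{\ge3}$, the degree of $v$ in $H_i$ is $2$, and its neighbours in $H_i$ are tight. By (ii), such tuples contribute $o(1)$.

For vertex-disjoint tuples we apply (i), noting that $\Pi$ is multiplicative over components. Each path is counted $2$ times by embeddings. The three kinds of cycle are counted $2t$, $2$ and $4$ times, and $K_{2,3}$ is counted $12$ times. Here we sum over both markings of the middle vertex of a path, and of each vertex on the larger side of $K_{2,3}$, so each of these vertices gives a factor $\rho+\kappa=\nu$. This produces exactly the terms in the table.

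Hence $\ex(X_L)_s=\mu_L^s+o(1)$ for every $s$, and $\mu_L=O(1)$. The lemma follows from the method of moments, applied along subsequences on which $\mu_L$ converges.
\end{proof}

Next we show that, a.a.s., symmetry does not occur without an obstruction.

\begin{lemma}\label{lem:only}
Suppose that $\Lambda=O(1)$ and that $\rho\le\rho_0$ for a constant $\rho_0<1$. Then the probability that $\Gd$ is symmetric but contains no obstruction is $o(1)$.
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{sec:sub} with $K=\Delta$. All vertices are then light, and $\tau=\id$. Let $G$ be a symmetric graph with degree sequence $\bfd$ and no obstruction. Choose an automorphism $\pi$ of prime order. Let $A$ be its support, and let $H$ be the set of edges of $G$ that meet $A$. Then $(\pi,H)$ is a pattern. Call a type $(k,j)$, or a vertex of that type, \emph{rare} if $k\ge3$ and $(k,j)\ne(3,0)$.

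We claim that every component $Q$ of $G[A]$ contains a rare vertex. Suppose that $Q$ does not. Every neighbour of $Q$ outside $Q$ is fixed by $\pi$, and $\pi(Q)$ is either equal to $Q$ or disjoint from it. If $Q$ contains a vertex $v$ of type $(3,0)$, then $v$ and $\pi(v)$ are twins, which gives an obstruction (T). Otherwise $Q\subseteq V_1\cup V_2$, so $Q$ is a path or a cycle, and at most two edges leave it.
\begin{itemize}
\item If no edge leaves $Q$, then $Q$ is itself an obstruction.
\item Suppose that exactly one edge leaves $Q$, and that it ends at $v$. Then $Q$ has exactly one vertex in $V_1$. This vertex is moved, so $\pi(Q)\ne Q$. Hence $Q$, $v$ and $\pi(Q)$ form an obstruction (P).
\item Suppose that two edges leave $Q$, and that they end at $v$ and $v'$. If $v=v'$, then $Q$ and $v$ form an obstruction (C). Otherwise $v$ has exactly one neighbour in $Q$. This neighbour is moved, so $\pi(Q)\ne Q$. Hence $v$, $Q$, $v'$ and $\pi(Q)$ form an obstruction (C).
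\end{itemize}
Each case is a contradiction, and the claim follows.

In particular, the types $(1,0)$, $(2,0)$ and $(3,0)$ do not occur. Let $s>0$ be the total degree of the rare vertices. Let $a'$ be the number of vertices of type $(2,2)$, and let $b$ be the number of type $(1,1)$ or $(2,1)$. Each of these $b$ vertices is a leaf of $G[A]$. By the claim, it is joined to a rare vertex by a path in $G[A]$ whose internal vertices have type $(2,2)$. Different leaves give paths with different last edges, so $b\le s$. A vertex of type $(k,j)$ accounts for $k-j/2$ edges of $H$, and therefore
\[
|H|\le a'+2b+s\le a'+3s.
\]

Apply Lemma~\ref{lem:allH} with $a=|A\cap V_2|\ge a'$, and note that $B=O(1)$. For every $z\ge1$ we obtain
\[
\pr(H\subseteq\Gd)\le(1+\xi)^{a'}(2B)^{3s}z^{s-b}\,W(\pi,H)=x(\pi,H)W(\pi,H),
\]
where $x_{k,j}=(8B^3z)^k$ for rare types, and
\[
x_{2,2}=1+\xi,\qquad x_{1,1}=x_{2,1}=1/z,\qquad x_{1,0}=x_{2,0}=x_{3,0}=0.
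\]
By the union bound, it is enough to verify the hypotheses of Lemma~\ref{lem:light}(b) for some $z=z(n)$. Clearly $x_{2,2}\rho$ is bounded away from $1$.

Put $\psi=\Delta/\sqrt M=o(1)$, so that $\eta\le\psi^2$. For $k\ge3$ and $j\ge2$, inequality~\eqref{eq:u2} and the bound $(k)_j^2/j!\le2^kk^j$ give
\[
u_{k,j}^2\le k^2\psi^{2(k-2)},\qquad u_{k,j}^2\,g_j/j!\le2^k\psi^{k-2}.
\]
By Lemma~\ref{lem:q}(c), $u_{3,1}^2=9n_3^2q_2/M\le2\psi^2$. For $k\ge4$ and $j\le1$ we have $u_{k,j}^2\le2k\lambda_k$, and these terms are controlled by the last part of Lemma~\ref{lem:q}. So, for every fixed $z$,
\[
\sum_{(k,j)\text{ rare}}y_{k,j}(1+g_j/j!)=o(1).
\]
This remains true if $z\to\infty$ sufficiently slowly. Finally, $u_{1,1}$ and $u_{2,1}$ are bounded, by~\eqref{eq:u1}. Thus the types $(1,1)$ and $(2,1)$ contribute $O(z^{-2})=o(1)$, and Lemma~\ref{lem:light}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
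By passing to subsequences, we may assume that one of the following cases holds.

\emph{Case 1: $\Lambda\to\infty$.} Then $\Gd$ is a.a.s.\ symmetric, by Theorem~\ref{thm:threshold}(b). From~\eqref{eq:mu} we have
\[
\alpha^2\theta\le2\mu,\qquad\rho\theta\le2+\kappa\rho\le2+2\sqrt\mu,\qquad\beta^2\theta^3\le8\beta^2(1+\nu^3)\le32+96\mu.
\]
So $\mu\to\infty$ by~\eqref{eq:abc}, as required.

\emph{Case 2: $\Lambda=O(1)$ and $\rho\to1$.} Again $\mu\to\infty$. For every fixed $L$, Lemma~\ref{lem:poisson} gives
\[
\pr(\Gd\text{ is asymmetric})\le\pr(X_L=0)\le\exp\Bigl(-\sum_{t=3}^L\frac1{2t}\Bigr)+o(1).
\]
Since $L$ is arbitrary, this probability tends to $0$.

\emph{Case 3: $\Lambda=O(1)$ and $\rho\le\rho_0$ for a constant $0<\rho_0<1$.} By~\eqref{eq:abc}, both $\alpha^2\theta$ and $\kappa\rho$ are bounded. Hence, uniformly for $i\ge7$, the terms of the table with exactly $i$ edges have sum
\[
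\mu_i-\mu_{i-1}=O(\rho^{i-4})=O(\rho_0^i).
\]
An obstruction with $i\ge7$ edges has $a$ vertices in $V_2$, where $i-2\le a\le i$. These vertices can be chosen, in order, in $(n_2)_a$ ways, and this cancels the denominator in Lemma~\ref{lem:allH}. The expected number of obstructions with $i$ edges is therefore at most
\[
(1+\xi)^iB^2(\mu_i-\mu_{i-1})=O(\rho_0^{i/2}).
\]
Combining this with Lemmas~\ref{lem:poisson} and~\ref{lem:only}, we find that, for every fixed $L\ge6$,
\begin{align*}
\pr(\Gd\text{ is asymmetric})&=\pr(X_L=0)+O(\rho_0^{L/2})+o(1)\\
&=e^{-\mu}+O(\rho_0^{L/2})+o(1).
\end{align*}
The implied constants do not depend on $L$. Letting $L\to\infty$ completes the proof.
\end{proof}

\section*{Appendix}

We verify Examples~\ref{ex:counter} and~\ref{ex:power}. All the sequences involved have even sum and satisfy $\Delta<n$ and $J=o(M)$. The proof of~\eqref{eq:simple} uses nothing else, so it shows that they are graphical for large $n$.

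\begin{proof}[Proof of Example~\ref{ex:counter}]
In (a) we have $n_1=0$, $n_2\sim n$, $M\sim n\Delta^{3/4}$ and $M_2\sim n\Delta^{7/4}$. Thus $\Delta^2=o(M)$ and $n_2^2M_2/M^3\sim\Delta^{-1/2}\to0$. On the other hand, $n_2/R^2\sim\Delta^{1/4}\to\infty$.

In (b) we have $n_1=n_2=0$, $n_3\sim n$, $M\sim4n$ and $M_2\sim n^{7/5}$. Thus $\Delta^2=o(M)$ and $n_3/R^3=\Theta(n^{1/10})$.

In both cases $\Lambda\to\infty$ by~\eqref{eq:Lambda3}, and Theorem~\ref{thm:threshold}(b) applies.
\end{proof}

\begin{proof}[Proof of Example~\ref{ex:power}]
Put $b=1/(\gamma-1)<1$. Then $M=\Theta(n)$, $n_{k_0}=\Theta(n)$, $\Delta=\Theta(n^b)$ and $J=O(n^b\Delta^{1-b})=o(n)$. So Theorem~\ref{thm:threshold} applies. By~\eqref{eq:tail}, it suffices to estimate $\lambda_k$ for fixed $k\ge k_0$.

If $\gamma\ge3$, then $\sum_ip_i^2=O(n^{-1}\log n)$. Since $k\ge3$, Lemma~\ref{lem:q}(c) gives $\lambda_k=o(1)$.

If $2<\gamma<3$, then each of $p_1^2,\ldots,p_k^2$ and $\sum_ip_i^2$ has order $n^{2b-2}$. Hence $q_k=\Theta(n^{-2k(1-b)})$, and
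\[
\Lambda=\Theta\bigl(n^{2-2k_0(1-b)}\bigr)+o(1).
\]
The exponent is negative, zero or positive according as $\gamma>\gamma_0$, $\gamma=\gamma_0$ or $\gamma<\gamma_0$. The assertions follow from parts (a), (c) and (b) of Theorem~\ref{thm:threshold}, respectively.
\end{proof}

\end{document}
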